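# A short proof that the correlation of two uniform attachment trees can be estimated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäumler, Rácz, Ross and Sridhar proved that the correlation parameter of two correlated uniform attachment trees can be estimated consistently from the unlabeled trees. We give a short, self-contained proof. It uses first-moment bounds in a single tree and the mean displacement of a simple random walk. It also gives an error bound of order $(\log n)^{-1/4+o(1)}$, uniformly in the parameter.

## 1. Introduction

Fix $\alpha\in[0,1]$. Build two trees $T^1,T^2$ on $\{0,\dots,n\}$ by joining each $v\ge1$ to a parent $p^i(v)$ in $T^i$. The pairs $(p^1(v),p^2(v))$ are chosen independently for different $v$. With probability $\alpha$, the two parents are the same uniform element of $\{0,\dots,v-1\}$. Otherwise they are independent uniform elements of that set. Each $T^i$ is thus a uniform attachment tree. We observe the two trees without labels or roots, and write $P_{\alpha,n}$ for the law of this observation.

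### Previous work

Bäumler, Rácz, Ross and Sridhar [1] introduced this model. Their main result [1, Theorem 1.2] is that there is an estimator $\hat\alpha_n(T^1,T^2)$ that converges to $\alpha$ in probability for every $\alpha\in[0,1]$. To my knowledge, theirs is the only previous proof. It does not state a rate.

Their estimator counts the branches at a vertex in several size ranges. It sums the squared differences between these counts for a vertex of $T^1$ and a vertex of $T^2$, and minimizes over the most central vertices. The analysis rests on four ingredients:

1. a theorem on the overlap between the earliest and the most central vertices [1, Theorem 1.5, Corollary 1.6 and Section 2];
2. the theorem of Jog and Loh [4] that the set of most central vertices eventually stops changing;
3. a fourth-moment bound for the error made in using branch sizes in place of arrival times, proved through negative dependence and a stochastic comparison of conditioned Pólya urns [1, Lemmas 4.2 and 5.1];
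4. a nine-term covariance expansion [1, Proposition 4.3].

### What is new

We keep the idea from [1] of comparing branch counts across scales and minimizing over central vertices. Two changes make all four ingredients unnecessary.

First, we sum absolute differences instead of squares. The triangle inequality then removes the errors in item 3 before any concentration argument is made. Only their first moments matter, and their dependence across scales and between the trees plays no role. What remains is a family of independent simple random walks.

Second, we use only two facts about central vertices: the root is one of them, and all of them have small labels. Both follow from the elementary root-finding argument of Bubeck, Devroye and Lugosi [3, Theorem 3], which we reprove in Lemma 2. A union bound over the small labels then replaces items 1 and 2. We do not reprove the overlap theorem of [1], which is a separate result.

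The first-moment calculation in Lemma 3 is a variant of [1, Lemma 4.5]. Estimating a variance parameter from a sum of absolute increments is familiar from volatility estimation; see, for example, [2]. No result from the references is used in the proof.

## 2. The estimator and the theorem

Assume $n\ge e^{18}$; for smaller $n$ define the estimator arbitrarily. Put
$$
k=\Big\lfloor \sqrt{\tfrac12\log n}\Big\rfloor,\qquad K=\lceil\log k\rceil .
$$
Then $K\ge2$ and $K^2\le e^{k^2}\le\sqrt n$.

The *branches* at a vertex $u$ of a tree $T$ are the components of $T-u$. The size of a branch is its number of vertices. Call $u$ *central* if every branch at $u$ has size at most $n-n/K$.

For $1\le j\le k$, let $H^i_j(u)$ be the number of branches at $u$ in $T^i$ whose size lies in $(e^{(j-1)k},e^{jk}]$. For $u\in T^1$ and $w\in T^2$, put
$$
d(u,w)=\frac{\sqrt\pi}{2k^{3/2}}\sum_{j=1}^k\big|H^1_j(u)-H^2_j(w)\big| .
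$$
Let $\Delta$ be the minimum of $d(u,w)$ over central $u\in T^1$ and central $w\in T^2$, with $\min\emptyset=\infty$. Define
$$
\hat\alpha_n=1-\min(\Delta,1)^2 .
$$
This depends only on the unlabeled trees and is computable in polynomial time.

**Theorem.** *There is an absolute constant $C$ such that, for all $n\ge e^{18}$ and all $\alpha\in[0,1]$,*
$$
\mathbb P\Big(|\hat\alpha_n-\alpha|>\frac{2K^5}{\sqrt k}\Big)\le\frac CK .
$$
*In particular, $\hat\alpha_n\to\alpha$ in probability, uniformly in $\alpha\in[0,1]$.*

The last assertion follows from the first, because $K\to\infty$ and $K^5/\sqrt k=O\big((\log\log n)^5(\log n)^{-1/4}\big)$.

In the proof we refer to vertices by their labels. All constants in $O(\cdot)$ are absolute.

## 3. One tree

In this section we consider one of the two trees and drop the superscript. Let $F_v$ be the number of descendants of $v$, including $v$ itself.

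**Lemma 1 (subtree sizes).** *For $1\le v\le n$, the variable $F_v$ is independent of $p(v)$ and has the law of the minimum of a uniform $v$-element subset of $\{1,\dots,n\}$. Consequently, for real $s\in[1,n]$,*
$$
\mathbb P(F_v\le s)\le \frac{sv}{n},\qquad \mathbb P(F_v>s)\le e^{-sv/(2n)} . \tag{1}
$$

*Proof.* Independence holds because $F_v$ is determined by $p(v+1),\dots,p(n)$.

The law comes from the classical Pólya urn argument. For $m\ge v$, take the tree on $\{0,\dots,m\}$ and delete the edges among $0,\dots,v$. Let $a_i$ be the size of the component of $i$. We claim that $(a_0,\dots,a_v)$ is uniform among the vectors of positive integers with sum $m+1$. This is trivial for $m=v$. Suppose every possible vector has probability $q$ at time $m-1$. Vertex $m$ joins a component with probability proportional to its size, so every possible vector at time $m$ has probability $q\sum_i(a_i-1)/m=q(m-v)/m$. This proves the claim.

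At time $n$, the partial sums $a_v,\ a_v+a_{v-1},\ \dots,\ a_v+\dots+a_1$ therefore form a uniform $v$-element subset of $\{1,\dots,n\}$. Its minimum is $a_v=F_v$. This subset meets $\{1,\dots,\lfloor s\rfloor\}$ with probability at most $sv/n$, and misses it with probability at most $(1-\lfloor s\rfloor/n)^v$. Since $\lfloor s\rfloor\ge s/2$, we obtain (1). $\square$

**Lemma 2 (central vertices).** *With probability $1-O(1/K)$, vertex $0$ is central and no vertex $u>K^2$ is central.*

*Proof.* One branch at $0$ has size $F_1$, and the others have total size $n-F_1$. So $0$ is central unless $F_1<n/K$ or $n-F_1<n/K$. Since $F_1$ is uniform on $\{1,\dots,n\}$, this has probability at most $3/K$.

A vertex $u\ge1$ has a branch of size $n+1-F_u$, so it can be central only if $F_u>n/K$. By (1), the probability that this holds for some $u>K^2$ is at most
$$
\sum_{u>K^2}e^{-u/(2K)}\le 2Ke^{-K/2}=O(1/K). \qquad\square
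$$

By (1), $F_v$ is typically of order $n/v$. The sizes counted by $H_j$ thus correspond to the labels in
$$
I_j=\{v\in\mathbb N:\ ne^{-jk}<v\le ne^{-(j-1)k}\},\qquad 1\le j\le k .
$$
These are disjoint subsets of $(\sqrt n,n]$. Let $D_j(u)$ be the number of children of $u$ in $I_j$.

**Lemma 3 (sizes in place of labels).** *For every $u\in\{0,\dots,n\}$ and $1\le j\le k$, we have $\mathbb E|H_j(u)-D_j(u)|\le8$.*

*Proof.* For $s\in[1,n]$, let $A(s)$ be the number of branches at $u$ of size at most $s$. Let $B(s)$ be the number of children $v$ of $u$ with $v>n/s$.

There is a branch of size $F_v$ for each child $v$ of $u$, and at most one other branch. A child $v$ contributes equally to $A(s)$ and $B(s)$ unless either $v\le n/s$ and $F_v\le s$, or $v>n/s$ and $F_v>s$. The event $\{p(v)=u\}$ has probability at most $1/v$ and is independent of $F_v$. So (1) gives
$$
\mathbb E|A(s)-B(s)|
\le 1+\sum_{1\le v\le n/s}\frac1v\cdot\frac{sv}{n}+\sum_{v>n/s}\frac{e^{-sv/(2n)}}{v}
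\le 2+\frac sn\sum_{v\ge1}e^{-sv/(2n)}\le4 .
$$
The lemma follows, since $H_j(u)=A(e^{jk})-A(e^{(j-1)k})$ and $D_j(u)=B(e^{jk})-B(e^{(j-1)k})$. $\square$

## 4. Two trees

**Lemma 4.** *Fix labels $u,w\le\sqrt n$, and put $\theta=\theta(u,w)=1-\alpha\mathbf 1\{u=w\}$. Then*
$$
\mathbb E\big|d(u,w)-\sqrt\theta\,\big|=O(k^{-1/2}).
$$

*Proof.* Write
$$
S_j=D_j^1(u)-D_j^2(w)=\sum_{v\in I_j}X_v,\qquad X_v=\mathbf 1\{p^1(v)=u\}-\mathbf 1\{p^2(v)=w\}.
$$
By the triangle inequality and Lemma 3, applied in each tree,
$$
\mathbb E\,\Big|d(u,w)-\frac{\sqrt\pi}{2k^{3/2}}\sum_{j=1}^k|S_j|\Big|\le\frac{\sqrt\pi}{2k^{3/2}}\cdot16k=O(k^{-1/2}). \tag{2}
$$

The $X_v$ are independent. Every $v\in I_j$ exceeds both $u$ and $w$, so
$$
\mathbb P(X_v=1)=\mathbb P(X_v=-1)=\frac1v-\mathbb P\big(p^1(v)=u,\ p^2(v)=w\big)=\frac\theta v-\frac{1-\alpha}{v^2}.
$$
Let $N_j=\sum_{v\in I_j}|X_v|$. Given $N_j$, the sum $S_j$ is distributed as a simple symmetric random walk after $N_j$ steps. Also $N_j$ is a sum of independent indicators, and $\sum_{v\in I_j}1/v=k+O(1)$. Hence
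$$
\mu_j:=\mathbb E N_j=2\theta k+O(1),\qquad \operatorname{Var}N_j\le\mu_j .
$$
It follows that $\sqrt{\mu_j}=\sqrt{2\theta k}+O(1)$ and that
$$
\mathbb E\big|\sqrt{N_j}-\sqrt{\mu_j}\big|\le\frac{\mathbb E|N_j-\mu_j|}{\sqrt{\mu_j}}\le1 .
$$
(If $\mu_j=0$, the left side is $0$.) Thus $\mathbb E\sqrt{N_j}=\sqrt{2\theta k}+O(1)$.

For a simple symmetric random walk $(W_m)$ started at $0$, a step from $0$ increases $|W|$ by $1$, and any other step leaves $|W|$ unchanged in conditional mean. Stirling's formula gives $\mathbb P(W_{2r}=0)=(\pi r)^{-1/2}+O(r^{-3/2})$ for $r\ge1$. So, for all $m\ge0$,
$$
\mathbb E|W_m|=\sum_{0\le r<m/2}\mathbb P(W_{2r}=0)=\sqrt{2m/\pi}+O(1).
$$
Conditioning on $N_j$, we obtain
$$
\mathbb E|S_j|=2\sqrt{\theta k/\pi}+O(1),\qquad \operatorname{Var}|S_j|\le\mathbb ES_j^2=\mu_j=O(k).
$$

The $S_j$ are independent because the $I_j$ are disjoint. Therefore $\frac{\sqrt\pi}{2k^{3/2}}\sum_{j=1}^k|S_j|$ has mean $\sqrt\theta+O(k^{-1/2})$ and variance $O(1/k)$. Together with (2), this proves the lemma. $\square$

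**Proof of the theorem.** Put $\delta=K^5/\sqrt k$. By Lemma 4, Markov's inequality and a union bound, the event
$$
\big|d(u,w)-\sqrt{\theta(u,w)}\big|\le\delta\quad\text{for all }u,w\in\{0,\dots,K^2\} \tag{3}
$$
fails with probability $O(K^4k^{-1/2}/\delta)=O(1/K)$. So with probability $1-O(1/K)$, (3) holds and the conclusion of Lemma 2 holds in both trees.

On this event, every central pair satisfies $d(u,w)\ge\sqrt{1-\alpha}-\delta$, because $\theta(u,w)\ge1-\alpha$. The pair $(0,0)$ is central and satisfies $d(0,0)\le\sqrt{1-\alpha}+\delta$. Thus $\Delta$, and hence also $\min(\Delta,1)$, is within $\delta$ of $\sqrt{1-\alpha}$. Since $x\mapsto1-x^2$ is $2$-Lipschitz on $[0,1]$, we conclude that $|\hat\alpha_n-\alpha|\le2\delta$. $\square$

## 5. Detection

The theorem also gives the detection results [1, Theorem 1.1 and Corollary 1.3], now with parameters that may depend on $n$.

**Corollary.** *If $\alpha_n,\alpha_n'\in[0,1]$ satisfy $|\alpha_n-\alpha_n'|>4K^5/\sqrt k$ for all large $n$, then the total variation distance between $P_{\alpha_n,n}$ and $P_{\alpha_n',n}$ tends to $1$. In particular, this holds for any fixed $\alpha\ne\alpha'$.*

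*Proof.* For large $n$, the event $\{|\hat\alpha_n-\alpha_n|\le2K^5/\sqrt k\}$ has probability at least $1-C/K$ under $P_{\alpha_n,n}$ and at most $C/K$ under $P_{\alpha_n',n}$. $\square$

This gives an explicit bound for the question about rates in [1, Section 1.4]. We do not claim that the rate is optimal.
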